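\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{teor}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
{\bfseries\Large Stability of coherent systems on elliptic curves\\[4pt]
under Fourier-Mukai transforms: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\sc Abstract.} Hern\'andez Ruip\'erez and Tejero Prieto showed that
Fourier-Mukai transforms identify the moduli spaces of coherent systems
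of types $(r,d,k)$ and $(r+ad,d,k)$ on an elliptic curve when the
stability parameter is small or large. We give one short argument that
covers both cases, and in fact every positive value of the parameter.
After a change of parameter, stability is expressed by a linear function
that the transforms leave unchanged. No description of the stable systems
in any chamber is required.

\smallskip\noindent
\emph{Mathematics Subject Classification:} 14D20, 14H60, 14H52.
\end{quote}

\section{Introduction}

Since Mukai's work \cite{Mu}, equivalences of derived categories have
been a standard source of isomorphisms between moduli spaces. Those of an
elliptic curve were described by Bridgeland \cite{Br}, and for their use
on bundles with additional structure we refer to \cite{Po,GHPT} in the
case of triples and to \cite{HT} in the case of coherent systems.

A coherent system of type $(r,d,k)$ on an elliptic curve $X$ is a bundle
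$E$ of rank $r$ and degree $d$ together with a subspace
$V\subset H^0(E)$ of dimension $k$. Its stability depends on a parameter
$\alpha>0$, and the moduli spaces $G(\alpha;r,d,k)$ of stable systems were
studied by Lange and Newstead \cite{LN}. One writes $G_0(r,d,k)$ for the
space with $\alpha$ close to $0$ and, if $k<r$, $G_L(r,d,k)$ for the space
with $\alpha$ just below $d/(r-k)$. For each integer $a>0$, Hern\'andez
Ruip\'erez and Tejero Prieto introduced a transform $\Phi_a$ that fixes
$\Oc_X$ and changes the rank from $r$ to $r+ad$. Their main result
\cite[Theorems 4.5 and 4.15]{HT} consists of items 1 and 2 below.

\begin{teor}
Let $a,r,d,k$ be positive integers. For every $\alpha>0$ the transform
$\Phi_a$ induces an isomorphism of schemes
$$\Phi_a^0\colon G(\alpha;r,d,k)\to G(\hat\alpha;r+ad,d,k),\qquad
\hat\alpha=\frac{r\alpha}{r+ad+ak\alpha}.$$
In particular it induces isomorphisms
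\begin{enumerate}
\item $G_0(r,d,k)\simeq G_0(r+ad,d,k)$;
\item $G_L(r,d,k)\simeq G_L(r+ad,d,k)$, if $k<r$.
\end{enumerate}
\end{teor}

The standing hypotheses in \cite{HT} are $k>0$ and $d\ne0$. The case
$d<0$ is vacuous (Remark \ref{negative}).

The proof in \cite{HT} treats the two items separately. It first
determines how the transforms act on semistable bundles, and then combines
this with a stability criterion for small $\alpha$ and with another one,
in terms of BGN extensions, for large $\alpha$. Later, Lange and Newstead
reproved item 1 for coprime $r$ and $d$ by means of Picard bundles
\cite[Corollary 3.5]{LN2}. They also treated all the chambers for the type
$(2,d,1)$, by an induction over the flips that starts from item 1
\cite[Theorem 7.1]{LN2}. We do not know of an earlier statement for
arbitrary type and parameter.

Our method is the following. If we write $\alpha=d/(tr-k)$, then a
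subsystem of type $(r',d',k')$ violates stability exactly when
$$t\,(rd'-dr')+(dk'-kd')\ \geq\ 0 .$$
The left side does not change when $ad$ is added to $r$ and $ad'$ to $r'$.
The remaining obstacle is that the transforms need not take subsheaves to
subsheaves. They do preserve the maps that are \emph{injective on global
sections}, and stability can be tested equally well on these. The reason
is that a bundle without sections has degree at most zero. Items 1 and 2
are then the cases $t\gg0$ and $t$ slightly larger than $1$.

The use of a linear function to express stability goes back to King
\cite{Ki}, and fractional linear changes of parameter under equivalences
are familiar from stability conditions on elliptic curves \cite{Br2}. The
transforms $\Phi_a$ and their action on coherent systems are those of
\cite{HT}, but no result of that paper is used. Besides Riemann-Roch,
Serre duality, base change and the existence of the moduli spaces, the
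proof needs only Bridgeland's theorem, which is what defines $\Phi_a$, and
the uniqueness of kernels.

Section \ref{curves} recalls the transforms. In Section \ref{systems} we
reformulate stability, and in Section \ref{preserve} we prove the Theorem.
Section \ref{birational} records the consequence for birational types. The
ground field is $\mathbb C$ throughout.

\section{The transforms $\Phi_a$ on an elliptic curve}\label{curves}

Let $D(X)$ be the bounded derived category of $X$. For a vector bundle
$\Pc$ on $X\times X$ put $\Pc_y=\Pc|_{X\times\{y\}}$ and
$\Pc^x=\Pc|_{\{x\}\times X}$, and define functors on $D(X)$ by
$$\Phi(E)=\mathbf R\pi_{2*}(\pi_1^*E\otimes\Pc),\qquad
\Psi(E)=\mathbf R\pi_{1*}(\pi_2^*E\otimes\Pc^\vee).$$
We need the following case of \cite[Theorem 3.2 and Remark 3.4]{Br}.

\begin{thm}[Bridgeland]\label{bridgeland}
For every integer $a>0$ there is a bundle $\Pc$ such that all the $\Pc_y$
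and $\Pc^x$ are stable of rank $a$ and degree $1$. For any such $\Pc$ the
functor $\Phi$ is an equivalence with quasi-inverse $\Psi[1]$, and it
sends objects of rank $r$ and degree $d$ to objects of rank $r+ad$ and
degree $d$.
\end{thm}

Let $\Ac$ and $\Bc$ be the full subcategories of vector bundles given by
$$\Ac=\{E:\Hom(E,\Pc_y^\vee)=0\ \text{ for all }y\},\qquad
\Bc=\{E:\Hom(\Pc^x,E)=0\ \text{ for all }x\}.$$
Clearly $\Bc$ is closed under taking subsheaves. The next lemma is the
usual description of IT-sheaves (compare \cite[\S6]{Br}).

\begin{lemma}\label{AB}
The functor $\Phi$ restricts to an equivalence $\Ac\to\Bc$.
\end{lemma}

\begin{proof}
Let $E$ be a vector bundle. By cohomology and base change, $\Phi(E)$ is a
vector bundle in degree zero if and only if $H^1(E\otimes\Pc_y)=0$ for all
$y$. By Serre duality this means $E\in\Ac$. Likewise $\Psi(E)[1]$ is a
vector bundle in degree zero if and only if
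$H^0(E\otimes(\Pc^x)^\vee)=0$ for all $x$, that is, $E\in\Bc$. Since
$\Phi$ and $\Psi[1]$ are quasi-inverse, they exchange these two classes.
\end{proof}

We write $\widehat E$ and $\hat f$ for the transforms of objects and
morphisms of $\Ac$. As $\Pc_y^\vee$ is stable of negative degree,
\begin{equation}\label{nosections}
H^0(\Pc_y^\vee)=0 .
\end{equation}
Hence $\Oc_X\in\Ac$, and $\Phi(\Oc_X)$ is a line bundle $L$ of degree
zero. Replacing $\Pc$ by $\Pc\otimes\pi_2^*L^{-1}$, we may and do fix an
isomorphism $\Phi(\Oc_X)\simeq\Oc_X$. The functors normalized in this way
are the transforms $\Phi_a$ of \cite[\S3.2]{HT}, and from now on $\Phi$ is
any one of them. For $E\in\Ac$ we get an identification, natural in $E$,
\begin{equation}\label{sections}
H^0(E)=\Hom(\Oc_X,E)=\Hom(\Oc_X,\widehat E)=H^0(\widehat E).
\end{equation}

\section{Coherent systems and their transforms}\label{systems}

\subsection{Stability}

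The $\alpha$-slope of a coherent system of type $(r,d,k)$ is
$\mu_\alpha(E,V)=(d+\alpha k)/r$. For $\alpha>0$ the system is
$\alpha$-stable if $\mu_\alpha(F,V\cap H^0(F))<\mu_\alpha(E,V)$ for every
subbundle $F\ne0,E$.

Let $r,d,k$ be positive. Every $\alpha>0$ has the form
$$\alpha=\frac{d}{tr-k}$$
for a unique real number $t>k/r$, and then $\mu_\alpha(E,V)=t\alpha$. We
say that $(E,V)$ is \emph{stable at $t$} if it is $\alpha$-stable for this
$\alpha$.

\begin{defin}
A \emph{test map} for $(E,V)$ is a morphism of vector bundles
$f\colon F\to E$ such that $H^0(f)$ is injective. Setting
$k_f=\dim\bigl(V\cap f(H^0(F))\bigr)$, we define its \emph{weight} at $t$
to be
\begin{equation}\label{weight}
w(f)=t\,(r\deg F-d\rk F)+d\,k_f-k\deg F .
\end{equation}
When $f$ is the inclusion of a subsheaf we write $k_F$ and $w(F)$.
\end{defin}

We have $w(0)=w(E)=0$, and for a subsheaf $F\ne0$,
$$w(F)=(tr-k)\,\rk F\,
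\bigl(\mu_\alpha(F,V\cap H^0(F))-\mu_\alpha(E,V)\bigr).$$
So $(E,V)$ is stable at $t$ if and only if $w(F)<0$ for all subbundles
$F\neq0,E$. The same inequality then holds for all subsheaves $F\ne0,E$,
because saturating an unsaturated subsheaf strictly increases its weight.

Write $w(f)=\theta(F)+d\,k_f$, where $\theta(F)=(tr-k)\deg F-td\rk F$ is
additive on exact sequences. A bundle $N$ with $H^0(N)=0$ has
$\deg N=-h^1(N)\le0$ by Riemann-Roch. Therefore
\begin{equation}\label{key}
\theta(N)<0\quad\text{for every bundle $N\ne0$ with $H^0(N)=0$.}
\end{equation}

\begin{lemma}\label{test}
Let $(E,V)$ be a coherent system of type $(r,d,k)$ and let $t>k/r$.
\begin{enumerate}
\item If $(E,V)$ is stable at $t$, then every test map $f\colon F\to E$
with $F\ne0$ and $w(f)\geq0$ is an isomorphism.
\item Let $F$ have minimal rank among the nonzero subsheaves of $E$ of
weight $\geq0$. Then $F\in\Ac$. Moreover, $F=E$ if and only if $(E,V)$ is
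stable at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $N$ and $I$ be the kernel and the image of $f$. Then $H^0(N)=0$ and
$k_f\le k_I$, so
$$0\le w(f)\le\theta(N)+w(I).$$
Both terms on the right are $\le0$, by \eqref{key} and by stability, and
hence both vanish. This forces $N=0$ and then $I=E$.

2. Such an $F$ exists because $w(E)=0$. Suppose that there is a nonzero
map $F\to\Pc_y^\vee$, with kernel $K$ and image $N$. By
\eqref{nosections} we have $H^0(N)=0$, so $H^0(K)=H^0(F)$ and
$$w(K)=w(F)-\theta(N)>0 .$$
Thus $K\ne0$. As $\rk K<\rk F$, this contradicts minimality, and so
$F\in\Ac$. If $(E,V)$ is stable, then $E$ is its only nonzero subsheaf of
weight $\ge0$. If it is not, some nonzero subbundle of rank less than $r$
has weight $\geq0$, and so $F\neq E$.
\end{proof}

\subsection{Transforms}

By Lemma \ref{AB} and \eqref{sections}, the rule
$$\Phi_a^0\colon(E,V)\longmapsto(\widehat E,V)$$
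is a bijection from the isomorphism classes of systems of type $(r,d,k)$
with bundle in $\Ac$ to those of type $(r+ad,d,k)$ with bundle in $\Bc$.
It amounts to applying $\Phi$ to the evaluation map $V\otimes\Oc_X\to E$,
as in \cite{HT}. For the second type we use the \emph{same} number
$t>k/r$. It corresponds to the parameter
\begin{equation}\label{hat}
\hat\alpha=\frac{d}{t(r+ad)-k}=\frac{r\alpha}{r+ad+ak\alpha}.
\end{equation}

\begin{lemma}\label{invariance}
Let $f\colon F\to E$ be a morphism in $\Ac$. Then $f$ is a test map for
$(E,V)$ if and only if $\hat f$ is a test map for $(\widehat E,V)$, and in
that case $w(\hat f)=w(f)$.
\end{lemma}

\begin{proof}
Under \eqref{sections} we have $H^0(\hat f)=H^0(f)$. This gives the first
claim, and also $k_{\hat f}=k_f$. Since $\deg\widehat F=\deg F$ and
$$(r+ad)\deg F-d\,(\rk F+a\deg F)=r\deg F-d\rk F,$$
each term of \eqref{weight} is unchanged.
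\end{proof}

\section{Stability under the transforms}\label{preserve}

\subsection{Arbitrary $\alpha$}

\begin{prop}\label{points}
Let $t>k/r$.
\begin{enumerate}
\item If a system of type $(r,d,k)$ is stable at $t$, its bundle lies in
$\Ac$. If a system of type $(r+ad,d,k)$ is stable at $t$, its bundle lies
in $\Bc$.
\item A system $(E,V)$ of type $(r,d,k)$ with $E\in\Ac$ is stable at $t$
if and only if $(\widehat E,V)$ is stable at $t$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The first assertion is contained in Lemma \ref{test}(2). For the
second, stability bounds the slope of every nonzero subsheaf of the bundle
by
$$t\hat\alpha=\frac{td}{a\,td+(tr-k)}<\frac1a .$$
The image of a nonzero map from the stable bundle $\Pc^x$ would have slope
at least $1/a$, so there is no such map.

2. Suppose that $(E,V)$ is stable, and take a nonzero subsheaf of
$\widehat E$ of weight $\geq0$. It belongs to $\Bc$, so its inclusion is
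of the form $\hat f$ for a morphism $f\colon F\to E$ in $\Ac$ with
$F\neq0$. By Lemma \ref{invariance}, $f$ is a test map of weight $\geq0$.
By Lemma \ref{test}(1) it is an isomorphism, so the subsheaf is all of
$\widehat E$. Hence $(\widehat E,V)$ is stable.

Conversely, suppose that $(\widehat E,V)$ is stable, and let
$f\colon F\hookrightarrow E$ be as in Lemma \ref{test}(2). Then $F\in\Ac$,
and $\hat f$ is a test map of weight $\geq0$ with nonzero source. By Lemma
\ref{test}(1) it is an isomorphism. Hence $F=E$, and $(E,V)$ is stable.
\end{proof}

It remains to pass to families. A family of coherent systems over a scheme
$S$ of finite type consists of vector bundles $\mathcal E$ on $X\times S$
and $\mathcal V$ on $S$, and of a map
$\Oc_X\boxtimes\mathcal V\to\mathcal E$ that induces an injection
$\mathcal V_s\to H^0(\mathcal E_s)$ at each closed point $s$. The scheme
$G(\alpha;r,d,k)$ is the coarse moduli space for families of
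$\alpha$-stable systems of type $(r,d,k)$ (see \cite{KN}).

\begin{thm}\label{all}
For every $\alpha>0$ the map $\Phi_a^0$ is an isomorphism of schemes
$$G(\alpha;r,d,k)\to G(\hat\alpha;r+ad,d,k).$$
\end{thm}

\begin{proof}
Let $\Phi_S$ and $\Psi_S$ be the functors on $D(X\times S)$ whose kernels
are the pull-backs of $\Pc$ and $\Pc^\vee$ to $X\times X\times S$. The
kernel of an equivalence between derived categories of smooth projective
varieties is unique up to isomorphism \cite{O}. So both convolutions of
$\Pc$ with $\Pc^\vee[1]$ are isomorphic to $\Oc_\Delta$, and by flat base
change $\Phi_S$ and $\Psi_S[1]$ are quasi-inverse. They commute with base
change in $S$ and with tensoring by bundles pulled back from $S$. In
particular they fix $\Oc_X\boxtimes\mathcal V$.

By cohomology and base change, $\Phi_S$ takes a vector bundle whose fibres
$\mathcal E_s$ lie in $\Ac$ to a vector bundle with fibres
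$\widehat{\mathcal E}_s$, and $\Psi_S[1]$ does the reverse for $\Bc$.
Apply these functors to the maps $\Oc_X\boxtimes\mathcal V\to\mathcal E$.
By Proposition \ref{points} we obtain mutually inverse isomorphisms between
the two moduli functors, and therefore between their coarse moduli spaces.
\end{proof}

\subsection{Small and large $\alpha$}

For a given type, stability changes only at finitely many critical values
of the parameter \cite{BGMN}. By definition $G_0(r,d,k)=G(\alpha;r,d,k)$
for all sufficiently small $\alpha>0$. If $k<r$, then
$G_L(r,d,k)=G(\alpha;r,d,k)$ for all $\alpha<d/(r-k)$ sufficiently close
to $d/(r-k)$.

\begin{thm}\label{ends}
The transform $\Phi_a$ induces isomorphisms
$G_0(r,d,k)\simeq G_0(r+ad,d,k)$ and, if $k<r$,
$G_L(r,d,k)\simeq G_L(r+ad,d,k)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{all} with $\alpha=d/(tr-k)$ and
$\hat\alpha=d/(t(r+ad)-k)$. As $t\to\infty$, both parameters tend to $0$.
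If $k<r$, every $t>1$ is allowed, and as $t$ decreases to $1$ the two
parameters increase to $d/(r-k)$ and $d/(r+ad-k)$ respectively.
\end{proof}

This completes the proof of the Theorem of the Introduction.

\begin{rem}\label{negative}
If $d<0$ and $k>0$, then $G_0$ is empty in every rank. Indeed, a nonzero
section in $V$ generates a line subbundle of degree $\geq0$, whereas
$\mu_\alpha(E,V)<0$ for small $\alpha$. The interval
$0<\alpha<d/(r-k)$, in which $G_L$ would be defined, is empty as well.
\end{rem}

\begin{rem}
For $k<r$ the map $\alpha\mapsto\hat\alpha$ is an increasing bijection
from $(0,\frac d{r-k})$ onto $(0,\frac d{r+ad-k})$, so Theorem \ref{all}
matches the two entire sequences of moduli spaces. For the type $(2,d,1)$
this recovers \cite[Theorem 7.1]{LN2}. In that case \eqref{hat} takes the
critical values $d-2d_1$ to $(d-2d_1)/(1+a(d-d_1))$, which are the values
computed in \cite[Lemma 6.1]{LN2}.
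\end{rem}

\section{Birational types}\label{birational}

Lange and Newstead proved that the non-empty moduli spaces of a fixed type
are all birational to one another \cite[Theorem 4.4]{LN}. With this result
we recover the application made in \cite[Theorem 5.2]{HT}.

\begin{cor}
If $G(\alpha;r,d,k)$ and $G(\beta;r+ad,d,k)$ are non-empty, then they are
birational. Hence at most $d$ birational types occur for given $d$ and $k$.
\end{cor}

\begin{proof}
By Theorem \ref{all} the first space is isomorphic to
$G(\hat\alpha;r+ad,d,k)$, which is birational to the second.
\end{proof}

\end{document}
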